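\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[The isoperimetric problem for convex hulls: a short proof]
{A short solution of the isoperimetric problem for convex hulls and the rate functionals of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar random walk whose convex hull has an atypically large area follows, after scaling, a curve $h$ that minimizes $\int_0^1 I(h'(t))\,dt$ given the area of its convex hull. Here $I$ is the rate function of a step. Vysotsky proved that these curves are rotated and dilated arcs of level lines of the cumulant generating function when no half-plane supports the steps, and he also found them for graphs of one-dimensional walks. We give a short elementary proof of this theorem, covering both cases. The main step shows that every minimizer is convex by bending one edge of an inscribed polygonal line.
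\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=X_1+\dots+X_n$ in $\R^2$ whose i.i.d.\ steps have all exponential moments. Put
\[
\mu:=\E X_1,\qquad K(u):=\log \E e^{u\cdot X_1},\qquad
I(v):=\sup_{u\in\R^2}\big(u\cdot v-K(u)\big).
\]
By a \emph{curve} we mean an absolutely continuous map $h:[0,1]\to\R^2$ with $h(0)=0$. We write $A(h)$ for the area of $\conv h([0,1])$ and call $I_C(h):=\int_0^1 I(h'(t))\,dt$ the \emph{energy} of $h$. Akopyan and Vysotsky~\cite[Theorem~2.11]{AV} proved that the area of $\conv\{0,S_1,\dots,S_n\}$, divided by $n^2$, obeys a large deviations principle with the rate function
\begin{equation}\label{eq: problem}
\mathcal J_A(a):=\min\{I_C(h): A(h)=a\}.
\end{equation}
The minimizers describe the paths by which the walk is most likely to produce a large area. They exist because $A$ is continuous and the sets $\{I_C\le c\}$, $c<\infty$, are compact in the uniform norm~\cite[Theorem~5.1.2]{DZ}.

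With length in place of energy, \eqref{eq: problem} was solved by Moran~\cite{Moran} and, for fixed endpoints, by Pach~\cite{Pach}. Their inequalities were used in~\cite{AV} to treat rotationally invariant and Gaussian steps. Vysotsky~\cite[Theorem~1]{V} then described the minimizers without any symmetry assumption. His result, stated below as Theorem~\ref{thm: main}, is an inhomogeneous relative of Busemann's solution~\cite{Busemann} of the isoperimetric problem in a Minkowski plane. The purpose of this note is to prove it more simply.

The proof in~\cite{V} first builds a convexification of an arbitrary curve as a limit of convexified polygonal lines. This takes martingale convergence, weak compactness in $L^1$ and weak lower semicontinuity of the energy, and one has to track the straight pieces of the curve through the limit. The Euler--Lagrange equation is then obtained from a multiplier rule and regularity theorems for absolutely continuous minimizers, collected from~\cite{Cesari}. Finally, closed solutions are excluded by an estimate involving an osculating circle.

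We keep the order of that argument (convexity, the Euler--Lagrange equation, its first integral) but need none of these tools. No limiting curve is constructed. Instead, we show that a minimizer has no arc that could be dropped without changing the convex hull. Such an arc could be replaced by a chord. Once the edges of an inscribed polygonal line are suitably reordered, bending this chord by $\eta$ gains area of order $\eta$ and costs energy of order $\eta^2$, which contradicts minimality. It follows at once that \emph{every} minimizer is convex. The Euler--Lagrange equation then comes from a direct first variation, in a form that makes smoothness evident. A closed minimizer is ruled out by moving its starting point.

The only geometric input is a proposition on reordering finitely many vectors. It combines known inequalities of F\'ary and Makai~\cite{FM} and of Pach~\cite{BBMP,Pach}, and we give a short complete proof. Apart from the existence of a minimizer, we rely only on calculus and textbook convexity, including the Brunn--Minkowski inequality for one uniqueness claim.

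\section{The main result}

For $u,v\in\R^2$ put $u^\bot:=(-u_2,u_1)$ and $u\times v:=u^\bot\cdot v=u_1v_2-u_2v_1$.

Suppose for the moment that $\conv(\supp X_1)=\R^2$. Then $K$ is smooth and strictly convex, tends to infinity at infinity, and vanishes at $0$. So for $\alpha>0$ the level line $K^{-1}(\alpha)$ is smooth and bounds a convex neighbourhood of the origin, whose area we denote by $E(\alpha)$. For a unit vector $\ell$ and a sign $\tau$, let $E^\tau(\alpha,\ell)$ be the area of the convex hull of the arc
\[
\Gamma^\tau_{\alpha,\ell}:=\{u\in K^{-1}(\alpha):\tau u\cdot\ell^\bot\ge0\}.
\]
Integrating with respect to arc length, put
\begin{equation}\label{eq: lambda}
\lambda^\tau_{\alpha,\ell}:=\int_{\Gamma^\tau_{\alpha,\ell}}\frac{ds}{|\nabla K|}
=\frac{\partial}{\partial\alpha}E^\tau(\alpha,\ell),
\end{equation}
where the second equality is the coarea formula. Let $g=g^\tau_{\alpha,\ell}$ be the bijective parametrization of $\Gamma^\tau_{\alpha,\ell}$ by $[0,1]$ with orientation $\tau$ (counterclockwise for $\tau=+$) for which the integral of $1/|\nabla K|$ over $g([0,t])$ equals $t\lambda^\tau_{\alpha,\ell}$. Equivalently, $g$ starts at the point of $K^{-1}(\alpha)$ on the ray $\ell\R_+$ and solves
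\begin{equation}\label{eq: flow}
g'=\tau\lambda^\tau_{\alpha,\ell}\,\nabla K(g)^\bot .
\end{equation}

\begin{theorem}[Vysotsky~\cite{V}]\label{thm: main}
Let $K$ be finite on $\R^2$, and let $a>0$.

1. If $\conv(\supp X_1)=\R^2$, then each minimizer $h$ in~\eqref{eq: problem} is $C^\infty$-smooth and is given by
\begin{equation}\label{eq: optimal}
h(t)=-\frac1{\tau\lambda^\tau_{\alpha,\ell}}
\big(g^\tau_{\alpha,\ell}(t)-g^\tau_{\alpha,\ell}(0)\big)^\bot,\qquad t\in[0,1],
\end{equation}
for some $\alpha>0$, unit vector $\ell$ and sign $\tau$ such that the two points of $K^{-1}(\alpha)\cap\ell\R$ are opposite and
\begin{equation}\label{eq: alpha}
\frac{\partial}{\partial\alpha}\sqrt{E^\tau(\alpha,\ell)}=\frac1{2\sqrt a}.
\end{equation}
If in addition $X_1\stackrel{d}{=}-X_1$, then $\alpha$ is the only positive root of $(\sqrt{E(\alpha)})'=1/\sqrt{2a}$, and with this $\alpha$ the curve~\eqref{eq: optimal} is a minimizer for all $\ell$ and $\tau$.

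2. If $\conv(\supp X_1)=\{\mu_1\}\times\R$ with $\mu_1\ne0$, put $F(u):=\int_{-1}^1K(0,us)\,ds$. Then the equation $|\mu_1|F'(u)=4a$ has exactly one positive root $u_a$, and \eqref{eq: problem} has exactly two minimizers, namely
\begin{equation}\label{eq: h pm}
h_\pm(t)=\Big(\mu_1t,\ \frac{K(0,\pm u_a(2t-1))-K(0,\mp u_a)}{\pm2u_a}\Big),\qquad t\in[0,1].
\end{equation}
\end{theorem}

We make two comments.
\begin{enumerate}[leftmargin=*, label=\alph*)]
\item By~\eqref{eq: area energy} below, any curve~\eqref{eq: optimal} that satisfies~\eqref{eq: alpha} has $A(h)=a$ and $I_C(h)=2a\lambda^\tau_{\alpha,\ell}-\alpha$. So the minimizers in Part~1 correspond exactly to those of the listed triples $(\alpha,\ell,\tau)$ for which this number is least.

\item Equation~\eqref{eq: flow} is a Hamiltonian system with Hamiltonian $K$, and the theorem says that $g(1)=-g(0)$. Finding orbits of a convex Hamiltonian by minimizing the integral of its conjugate at a given signed area is the idea of Clarke's dual action principle~\cite{Clarke}. This explains the form of Lemma~\ref{lem: EL}, although we use no result of that theory.
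\end{enumerate}

Section~\ref{sec: convexity} shows that minimizers are convex, and Section~\ref{sec: EL} derives their differential equation. Both sections cover the two parts of the theorem together. The equation is solved in Section~\ref{sec: proof}, and the proposition on reordering is proved in the Appendix.

\section{The convexity lemma}\label{sec: convexity}

We start with some standard facts. Let $V:=\R^2$ in Part~1 and $V:=\{0\}\times\R$ in Part~2, so that $\conv(\supp X_1)=\mu+V$. For $n\perp V$ we have $K(u+n)=K(u)+n\cdot\mu$. Hence $I=\infty$ off $\mu+V$, while $\nabla K(u)$ lies in $\mu+V$ and depends only on the orthogonal projection of $u$ onto $V$. On $V$, the Hessian of $K$ is positive definite, being the covariance of a tilted law of $X_1$. Also, $K$ grows superlinearly on $V$, because $u\cdot X_1$ is unbounded above for each non-zero $u\in V$. Therefore $\nabla K:V\to\mu+V$ is a diffeomorphism, $I$ is finite and smooth on $\mu+V$, and its gradient $\nabla I$ along $V$ is the inverse map. Thus, for $v\in\mu+V$ and $u\in\R^2$,
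\begin{equation}\label{eq: Legendre}
\nabla I(v)-u\perp V\quad\Longrightarrow\quad v=\nabla K(u).
\end{equation}
Moreover, $I\ge0$, with equality only at $\nabla K(0)=\mu$.

From now on we fix $a>0$ and put $J:=\mathcal J_A(a)$. Then $0<J<\infty$, since the only curve of zero energy is $t\mapsto\mu t$, and curves with bounded velocity in $\mu+V$ realize all areas.

The \emph{signed area} of a curve $f$ is $\tilde A(f):=\frac12\int_0^1f\times f'\,dt$. A \emph{polygonal line} is a curve $P$ that is affine on each interval of a given partition $0=t_0<\dots<t_n=1$. It has vertices $x_i:=P(t_i)$ and edges $e_i:=x_i-x_{i-1}$, possibly zero, of durations $t_i-t_{i-1}$. We have
\begin{equation}\label{eq: shoelace}
\tilde A(P)=\frac12\sum_i x_{i-1}\times x_i=\frac12\sum_{i<j}e_i\times e_j .
\end{equation}
This gives the \emph{splitting rule}: replacing an edge $p+q$ by the two edges $p$ and $q$, taken in the better of the two orders, increases $\tilde A$ by $\frac12|p\times q|$.

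A \emph{rearrangement} of $P$ is obtained by permuting the edges together with their durations. It has the same energy as $P$. The following is proved in the Appendix.

\begin{prop}\label{prop: rearrangement}
The functionals $A$, $\tilde A$ and $|\tilde A|$ have the same maximum over the rearrangements of any polygonal line.
\end{prop}

We use two more operations on curves. Note that, by Steiner's formula, $A$ is Lipschitz in the uniform norm on uniformly bounded sets of curves.

\emph{Inscribing.} If $P(t_i)=f(t_i)$ for all $i$, then $I_C(P)\le I_C(f)$ by Jensen's inequality. As the mesh of the partition tends to zero, uniform continuity of $f$ gives $A(P)\to A(f)$ and
\[
\tilde A(P)=\frac12\sum_i\int_{t_{i-1}}^{t_i}f(t_{i-1})\times f'(t)\,dt\to\tilde A(f).
\]

\emph{Contracting.} For $\varepsilon\in[0,1]$ put $f_\varepsilon(t):=(1-\varepsilon)f(t)+\varepsilon\mu t$. Since $I$ is convex and $I(\mu)=0$, we have $I_C(f_\varepsilon)\le(1-\varepsilon)I_C(f)$.

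\begin{lem}\label{lem: comparison}
Every curve $f$ with $I_C(f)\le J$ satisfies $|\tilde A(f)|\le a$.
\end{lem}

\begin{proof}
Otherwise some polygonal line inscribed in $f$ has $|\tilde A|>a$. By Proposition~\ref{prop: rearrangement}, it has a rearrangement $P$ with $A(P)>a$ and $I_C(P)\le J$. The area $A(P_\varepsilon)$ is continuous in $\varepsilon$ and vanishes at $\varepsilon=1$, so it equals $a$ for some $\varepsilon\in(0,1)$. But $I_C(P_\varepsilon)\le(1-\varepsilon)J<J$, contrary to the definition of $J$.
\end{proof}

\begin{lem}\label{lem: convexity}
Every minimizer $h$ in~\eqref{eq: problem} moves along the boundary of its convex hull monotonically (possibly with pauses) and makes at most one full turn. Consequently, $|\tilde A(h)|=a$.
\end{lem}

\begin{proof}
Let $Q:=\conv h([0,1])$. Call an interval $[s,t]$ \emph{superfluous} if $h$ is not constant on it and $\conv h([0,s]\cup[t,1])=Q$.

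Step 1. No interval is superfluous.

Suppose that $[s,t]$ is. Passing to a subinterval, we may assume that $h(s)\ne h(t)$. Put $\delta:=t-s$ and $v:=(h(t)-h(s))/\delta\in\mu+V$. Choose $w\in V$ with $v\times w\ne0$. This is possible because $v\ne0$ in Part~1 and $v_1=\mu_1\ne0$ in Part~2.

Given a small $\varepsilon>0$, inscribe in $h$ a polygonal line $P$ with $A(P)\ge a-\varepsilon$ for which $s$ and $t$ are consecutive partition points. Its contraction satisfies $A(P_\varepsilon)\ge a-C\varepsilon$, with $C$ independent of $\varepsilon$. By Proposition~\ref{prop: rearrangement}, $P_\varepsilon$ has a rearrangement $R$ with
\[
\tilde A(R)\ge a-C\varepsilon,\qquad I_C(R)\le(1-\varepsilon)J .
\]
One edge of $R$ has duration $\delta$ and velocity $v_\varepsilon:=(1-\varepsilon)v+\varepsilon\mu$. Bend it: replace it by two edges of duration $\delta/2$ with velocities $v_\varepsilon\pm\eta w$, where $\eta>0$ is small, in the better order. By the splitting rule and the smoothness of $I$ on $\mu+V$, the resulting curve $f$ satisfies
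\begin{align*}
\tilde A(f)&\ge a-C\varepsilon+\tfrac14\delta^2\eta\,|v_\varepsilon\times w|,\\
I_C(f)&\le(1-\varepsilon)J+\tfrac\delta2\big(I(v_\varepsilon+\eta w)+I(v_\varepsilon-\eta w)-2I(v_\varepsilon)\big)
=J-J\varepsilon+O(\eta^2),
\end{align*}
where the last term is uniform in $\varepsilon$. Take $\eta:=\varepsilon^{2/3}$. For small $\varepsilon$ we get $\tilde A(f)>a$ and $I_C(f)<J$, which contradicts Lemma~\ref{lem: comparison}.

Step 2. The shape of $h$.

If $h$ visited the interior of $Q$, then by continuity it would be non-constant on some interval that it maps into this interior. The image of that interval contains no extreme point of $Q$, so the interval would be superfluous. Thus $h$ stays on $\partial Q$. The point $h(t)$ is then determined by its polar angle $\theta(t)$ about a fixed interior point of $Q$, and we choose $\theta$ to be continuous.

If $\theta$ were not monotone, there would be $t_1<t_2<t_3$ with $\theta(t_1)=\theta(t_3)\ne\theta(t_2)$. On some subinterval of $[t_1,t_2]$, the angle is non-constant and stays between $\theta(t_1)$ and $\theta(t_2)$. All these values are taken again on $[t_2,t_3]$, so the subinterval would be superfluous. Hence $\theta$ is monotone. Also $|\theta(1)-\theta(0)|\le2\pi$, since otherwise an initial arc of $h$ would be traversed again later, giving another superfluous interval.

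Thus the vertices of any polygonal line $P$ inscribed in $h$ lie on $\partial Q$ in cyclic order. Then \eqref{eq: shoelace} is, up to sign, the shoelace formula for the area of their convex hull, so $|\tilde A(P)|=A(P)$. Letting the mesh tend to zero gives $|\tilde A(h)|=A(h)=a$.
\end{proof}

\section{The Euler--Lagrange lemma}\label{sec: EL}

We do not yet know that a minimizer has bounded velocity. The classical remedy is to vary the velocity only at the times when it is not large.

\begin{lem}\label{lem: EL}
Every minimizer $h$ in~\eqref{eq: problem} is $C^\infty$-smooth and, for some real $\lambda\ne0$, satisfies
\begin{equation}\label{eq: EL}
h'(t)=\nabla K\Big(\lambda\big(h(t)-\tfrac12h(1)\big)^\bot\Big),\qquad t\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
Put $p(t):=(h(t)-\frac12h(1))^\bot$. Let $W$ be the vector space of bounded measurable functions $w:[0,1]\to V$ that vanish outside the set $\{|h'|\le N\}$ for some $N=N(w)$. For $w\in W$ put $k(t):=\int_0^tw(s)\,ds$. Integration by parts gives
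\[
\frac12\int_0^1(h\times k'+k\times h')\,dt=\int_0^1h\times w\,dt-\frac12h(1)\times k(1)=\int_0^1p\cdot w\,dt .
\]
Together with Taylor's formula for $I$ on a compact subset of $\mu+V$, this shows that, as $\varepsilon\to0$,
\begin{align*}
\tilde A(h+\varepsilon k)&=\tilde A(h)+\varepsilon\int_0^1p\cdot w\,dt+O(\varepsilon^2),\\
I_C(h+\varepsilon k)&=J+\varepsilon\int_0^1\nabla I(h')\cdot w\,dt+O(\varepsilon^2).
\end{align*}

The two integrals are linear functionals of $w\in W$. If they were linearly independent, some variation would increase $|\tilde A|$ and decrease $I_C$. Since $|\tilde A(h)|=a$ by Lemma~\ref{lem: convexity}, this would contradict Lemma~\ref{lem: comparison}. The first functional is non-zero, for otherwise $p(t)\perp V$ for all $t$ and $h$ would stay on a line. Hence there is a real $\lambda$ such that
\[
\int_0^1\big(\nabla I(h')-\lambda p\big)\cdot w\,dt=0,\qquad w\in W .
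\]
As $N$ is arbitrary, $\nabla I(h')-\lambda p\perp V$ a.e., and \eqref{eq: Legendre} gives $h'=\nabla K(\lambda p)$ a.e. The right-hand side is continuous, so $h$ is $C^1$ and \eqref{eq: EL} holds everywhere. By induction, \eqref{eq: EL} shows that $h$ is $C^\infty$. Finally, $\lambda=0$ would give $h'\equiv\mu$ and $A(h)=0$.
\end{proof}

\section{Proof of the main result}\label{sec: proof}

The integration of~\eqref{eq: EL} and the use of the Brunn--Minkowski inequality below follow~\cite{V}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}}]
Let $h$ be a minimizer, and let $\lambda$ be given by Lemma~\ref{lem: EL}.

Case 1. $\conv(\supp X_1)=\R^2$.

We first show that $h(1)\ne0$. By~\eqref{eq: EL}, every closed minimizer has initial velocity $\nabla K(0)=\mu$. If $h$ is closed, extend it periodically. For each $s$, the curve $t\mapsto h(s+t)-h(s)$ is closed and has the same energy and area as $h$, so it is a closed minimizer too. Hence $h'(s)=\mu$ for all $s\in[0,1)$, and $A(h)=0$, a contradiction.

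Put $g(t):=\lambda(h(t)-\frac12h(1))^\bot$. Then
\[
g'=\lambda\nabla K(g)^\bot,\qquad g(1)=-g(0)\ne0 .
\]
Since $g'\perp\nabla K(g)$, the function $K(g)$ equals a constant $\alpha$. By strict convexity,
\[
\alpha=\tfrac12\big(K(g(0))+K(-g(0))\big)>K(0)=0 .
\]
Put $\ell:=g(0)/|g(0)|$ and $\tau:=\sgn\lambda$. Then $K^{-1}(\alpha)\cap\ell\R=\{\pm g(0)\}$, and $g$ runs along $K^{-1}(\alpha)$ from $g(0)$ to $-g(0)$ with orientation $\tau$ and speed $|\lambda|\,|\nabla K(g)|>0$. By Lemma~\ref{lem: convexity}, it makes at most one turn, so it parametrizes $\Gamma^\tau_{\alpha,\ell}$ bijectively. The integral of $1/|\nabla K|$ over $g([0,t])$ equals $|\lambda|t$. Therefore $\lambda=\tau\lambda^\tau_{\alpha,\ell}$ and $g=g^\tau_{\alpha,\ell}$, and the identity $g-g(0)=\lambda h^\bot$ is~\eqref{eq: optimal}.

Next, every curve of the form~\eqref{eq: optimal}, minimizing or not, satisfies
\begin{equation}\label{eq: area energy}
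A(h)=\frac{E^\tau(\alpha,\ell)}{(\lambda^\tau_{\alpha,\ell})^2},\qquad
I_C(h)=\frac{2E^\tau(\alpha,\ell)}{\lambda^\tau_{\alpha,\ell}}-\alpha .
\end{equation}
The first equality holds by similarity. For the second, write $g=g^\tau_{\alpha,\ell}$. By~\eqref{eq: flow} we have $h'=\nabla K(g)$, so
\[
I(h')=g\cdot h'-K(g)=\frac{g\times g'}{\tau\lambda^\tau_{\alpha,\ell}}-\alpha,
\]
and $\frac12\int_0^1g\times g'\,dt=\tau E^\tau(\alpha,\ell)$ is the signed area swept by the radius vector $g$. By~\eqref{eq: lambda} and~\eqref{eq: area energy}, the constraint $A(h)=a$ is equivalent to~\eqref{eq: alpha}. This proves the first assertion.

Now let $X_1\stackrel{d}{=}-X_1$. Then $E^\tau(\alpha,\ell)=E(\alpha)/2$ and $\lambda^\tau_{\alpha,\ell}=E'(\alpha)/2$, so \eqref{eq: alpha} reads $(\sqrt{E(\alpha)})'=1/\sqrt{2a}$. The two quantities in~\eqref{eq: area energy} no longer depend on $\ell$ and $\tau$. Since a minimizer exists, all curves~\eqref{eq: optimal} with its value of $\alpha$ are minimizers.

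For uniqueness of the root, it suffices to check that $\sqrt E$ is strictly concave. Write $B_\alpha:=\{K\le\alpha\}$, and let $\gamma=(1-r)\alpha+r\beta$ with $0<\alpha<\beta$ and $0<r<1$. For $x\in B_\alpha$ and $y\in B_\beta$ we have $K((1-r)x+ry)<\gamma$. This follows from strict convexity if $x\ne y$ and from $\alpha<\gamma$ if $x=y$. So the compact set $(1-r)B_\alpha+rB_\beta$ lies in the interior of $B_\gamma$, and the Brunn--Minkowski inequality yields
\[
\sqrt{E(\gamma)}>\sqrt{\operatorname{area}\big((1-r)B_\alpha+rB_\beta\big)}
\ge(1-r)\sqrt{E(\alpha)}+r\sqrt{E(\beta)} .
\]

Case 2. $\conv(\supp X_1)=\{\mu_1\}\times\R$.

Put $\kappa:=K(0,\cdot)$, so that $\nabla K(u_1,u_2)=(\mu_1,\kappa'(u_2))$. With $u:=\lambda\mu_1/2\ne0$, equation~\eqref{eq: EL} gives
\[
h_1(t)=\mu_1t,\qquad h_2'(t)=\kappa'\big(u(2t-1)\big).
\]
Hence
\[
\tilde A(h)=\frac{\mu_1}2\int_0^1(th_2'-h_2)\,dt=\frac{\mu_1}2\int_0^1(2t-1)h_2'\,dt
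=\frac{\mu_1}4\int_{-1}^1s\,\kappa'(us)\,ds=\frac{\mu_1}4F'(u).
\]
The function $F'$ is odd and strictly increasing, because $\kappa''>0$. So $|\tilde A(h)|=a$ means that $|u|$ is the unique positive root $u_a$ of $|\mu_1|F'=4a$. Integrating $h_2'$, we find that $h$ is one of the curves~\eqref{eq: h pm}. These two curves have opposite signed areas and are related by $h_-(t)=h_+(1)-h_+(1-t)$. They are therefore distinct, but have the same energy and congruent convex hulls. Since a minimizer exists, both are minimizers.
\end{proof}

\appendix

\section{Rearrangements}

Proposition~\ref{prop: rearrangement} is a form of two known facts: sorting the edges of a closed polygonal line by direction decreases neither the absolute value of its signed area nor the area of its convex hull. The first is due to F\'ary and Makai~\cite[Lemma~1]{FM}; see~\cite[Section~3]{Baker} for its history and \cite{Baker,Spink} for recent proofs. The second is stated in~\cite{BBMP} and proved in~\cite[Appendix~A]{V} by the method of Pach~\cite{Pach}. Step~2 below is Pach's induction, including his choice of a smallest triangle. We run it with the signed area, so the intermediate lines need not be convex.

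\begin{proof}[{\bf Proof of Proposition~\ref{prop: rearrangement}}]
Durations play no role here, so we regard a polygonal line $P$ as the sequence of its edges $e_1,\dots,e_n$. Let $M(P)$ be the maximum of $\tilde A$ over its rearrangements. By~\eqref{eq: shoelace}, reversing the order of the edges changes the sign of $\tilde A$, so $M(P)$ is also the maximum of $|\tilde A|$. Again by~\eqref{eq: shoelace}, exchanging a block of edges with sum $p$ and the immediately following block with sum $q$ changes $\tilde A$ by $-p\times q$.

Step 1. Some rearrangement has $A\ge M(P)$.

Take a rearrangement with $\tilde A=M(P)$, and let $x_0=0,x_1,\dots,x_n$ be its vertices. Exchanging its first $i$ edges with the next $j-i$ cannot increase $\tilde A$. Hence $x_i\times x_j\ge0$ for all $i\le j$. By~\eqref{eq: shoelace}, $M(P)$ is then the sum of the areas of the triangles $T_i:=\conv\{0,x_{i-1},x_i\}$, all of which lie in the convex hull. Their interiors are disjoint: if $i<j$ and $T_i$ is non-degenerate, then the non-zero linear function $y\mapsto x_i\times y$ is non-positive on $T_i$ and non-negative on $T_j$. This proves the claim.

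Step 2. Every polygonal line satisfies $A(P)\le M(P)$.

This will finish the proof, since $M$ is the same for all rearrangements of $P$. If $P$ is closed, that is, its edges sum to zero, then cyclic shifts of the edges change neither $A$ nor $\tilde A$. If it is not, append the closing edge $-x_n$. This does not change $A$. Nor does it change $M$, because in any rearrangement the new edge can be shifted cyclically to the last place, where it contributes nothing to~\eqref{eq: shoelace}. So we may assume that $P$ is closed, with vertices $x_1,\dots,x_n$ indexed modulo $n$.

We use induction on $n$. For $n\le2$ we have $A(P)=M(P)=0$. For $n\ge3$, let $P^j$ be the closed line obtained by skipping the vertex $x_j$, and let $\Delta_j$ be the area of the triangle $x_{j-1}x_jx_{j+1}$. In the best rearrangement of $P^j$, split the edge $x_{j+1}-x_{j-1}$ back into its two parts. The splitting rule and the induction hypothesis give
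\[
M(P)\ge M(P^j)+\Delta_j\ge A(P^j)+\Delta_j .
\]
It remains to find $j$ with $A(P)-A(P^j)\le\Delta_j$.

If some $x_j$ lies in the convex hull of the other vertices, take this $j$. Otherwise $x_1,\dots,x_n$ are, in some order, the $n$ distinct corners of a convex polygon $Q$. Let $xyz$ be a triangle of least area spanned by three of these corners. The two neighbours of $z$ on $\partial Q$ lie in the same closed half-plane bounded by the line $xy$ as $z$ does. One of them is strictly closer to this line than $z$, since otherwise $z$ would minimize the signed distance to the line over $Q$. By minimality of the triangle, this neighbour is $x$ or $y$.

In the same way, each of $x,y,z$ is adjacent on $\partial Q$ to one of the other two. Hence one of them, say $x_j$, is adjacent to both. Removing $x_j$ cuts exactly the triangle $xyz$ off $Q$. Thus $A(P)-A(P^j)$ is the area of $xyz$, which is at most $\Delta_j$ by minimality.
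\end{proof}

\end{document}
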